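\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\Span}{span}
\newcommand{\R}{\mathbb R}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}

\title[A short proof of exponential rank bounds]
{A short proof of exponential rank bounds for random symmetric matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom

\begin{abstract}
Let $A$ be a real symmetric random matrix of size $n$. Suppose that the
entries above its diagonal are independent of each other and of the
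diagonal, and that none of them has an atom larger than $\beta<1$.
Liang, Yu, and Yu recently showed that
\[
 \Prob[\rank(A)\le n-k]\le 2e^{-c_\beta nk},\qquad 1\le k\le n.
\]
We give a short proof of their theorem in full generality. The only
result used without proof is the Hanson--Wright inequality. In
particular, we need no singularity bound for matrices with independent
entries. The main step counts subspaces cut out by short signed
relations, and it serves all values of $k$ at once.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the probability that a symmetric random matrix has
a given corank, when nothing is known about its entries except that
their atoms are bounded away from one. We give a short proof of the
following theorem of Liang, Yu, and Yu in~\cite[Theorem~1.1]{LYY}.

\begin{theorem}\label{thm:main}
For each $\beta\in(0,1)$ there is $c_\beta>0$ with the following
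property. Let $A=(a_{ij})$ be a real symmetric random $n\times n$
matrix. Suppose that the entries $a_{ij}$ with $i<j$ are independent,
that
\[
 \sup_{x\in\R}\Prob[a_{ij}=x]\le\beta,\qquad 1\le i<j\le n,
\]
and that the diagonal $(a_{ii})_{i=1}^n$, whose law is arbitrary, is
independent of $(a_{ij})_{i<j}$. Then
\[
 \Prob[\rank(A)\le n-k]\le2e^{-c_\beta nk},\qquad 1\le k\le n.
\]
\end{theorem}

As observed in~\cite{LYY}, the exponent $nk$ has the right order.
The case $k=1$ contains the exponential singularity bound for symmetric
Rademacher matrices in~\cite{CJMS}, and the bound conjectured by Costello
and Vu in~\cite{CostelloVu} for $G(n,p)$ with $p\in(0,1)$ fixed.

The proof in~\cite{LYY} is the only earlier one that we know. It quotes
the corank theorem of Polavarapu in~\cite{Polavarapu} for independent
entries, which rests on a sumset inequality in the torus from~\cite{HKSS}
and on the singularity bound in~\cite{HKS}. It then estimates a sum over
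subspaces, weighted by the probability that conditioned random vectors
span them. This is done once for $k\ge3$ and again, with an augmented
matrix, for $k=1$.

Our proof is simpler in three respects. First, those three external
results are not used. What we need in their place is proved in
Lemmas~\ref{lem:comparison} and~\ref{lem:moment}. Second, the weighted
sums are replaced by the fact that $q$ hyperplanes cut out at most
$(q+1)^u$ nonempty flats in a space of dimension $u$. Third, one estimate,
Lemma~\ref{lem:flats}, covers every corank.

\subsection{Background}

For independent Rademacher entries, the first exponential singularity
bound is due to Kahn, Koml\'os, and Szemer\'edi in~\cite{KKS}, and their
argument was simplified by Tao and Vu in~\cite{TaoVu}. The bound
$e^{-cnk}$ for corank $k$ was obtained by Rudelson in~\cite{Rudelson}
for $k\le c\sqrt n$, and by Hunter, Kwan, Sauermann, and Sawhney
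in~\cite{HKSS} for all $k$. It was extended to independent entries with
bounded atoms in~\cite{Polavarapu}.

Symmetric Rademacher matrices were shown to be invertible with high
probability by Costello, Tao, and Vu in~\cite{CTV}. After a series of
improvements, including~\cite{FerberJain,CMMM}, the exponential bound
was reached by Campos, Jenssen, Michelen, and Sahasrabudhe
in~\cite{CJMS} and extended to subgaussian entries in~\cite{CJMSLeast}.
Coranks up to $c\sqrt n$ were treated by Han in~\cite{Han}, again for
subgaussian entries. Sharp singularity rates for symmetric sign matrices
have been announced in~\cite{OpenAI1,OpenAI2}.

\subsection{Proof ideas}\label{sec:ideas}

After conditioning, each entry above the diagonal takes two values.
If $A$ is singular, we can delete one row and the matching column $x$
without changing the rank. Then $x$ is orthogonal to the kernel of the
remaining matrix $B$. This is exponentially unlikely unless the kernel
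satisfies almost $n$ independent relations from an explicit set $\Pi$
of sparse signed vectors. We can arrange that $|\Pi|\le e^{\kappa n}$
with $\kappa$ as small as we wish. This dichotomy is the simplest one in
inverse Littlewood--Offord theory; see~\cite{TaoVuInverse}, and
see~\cite{FJLS} for counting by signed relations.

In the structured case, the kernel is determined by relations from $\Pi$
and by a few rows of $B$. We fix these rows and take a union bound over
the possible kernels $U$. For each $U$, we compare the event
$\ker B=U$ with the event that $U$ is annihilated by an auxiliary block
$\left(\begin{smallmatrix}0&Z\\Z^T&0\end{smallmatrix}\right)$, where $Z$
has independent entries. If $Z$ has corank $h$, this block annihilates at
most $|\Pi|^{2h+1}$ candidates. Auxiliary blocks of this shape come
from~\cite{CJMS,CJMSLeast}. The plan of fixing the rows through a small
invertible principal block, using the same $Z$ for all candidates, and
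controlling the overlap by $\corank(Z)$ is due to Liang, Yu, and Yu
in~\cite[Section~4]{LYY}. Our count takes the place of
their Lemmas~4.1 and~4.2.

The other change is the source of the decay. In~\cite{LYY} the comparison
gains nothing, and the decay comes from the small probability that $Z$ is
singular. Here the comparison itself gains a factor $e^{-cn\dim U}$.
Thus $Z$ may be singular, and a crude tail bound for its corank is
enough. Comparisons with such a gain were found in~\cite{HKSS}. We obtain
one from the observation that if three identically distributed vectors
sum to zero, we may assume by symmetry that the third is no longer than
the first.

When $B$ is invertible, $x$ satisfies a quadratic equation instead.
As in~\cite{CTV,FerberJain,CMMM}, this leads to a linear equation with
coefficient vector $B^{-1}w$. We therefore study the solution set of
$Bv=w$ throughout, the kernel being the case $w=0$.

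\subsection{Notation}

We write $[n]=\{1,\ldots,n\}$. A matrix $M$ has columns $M_j$, column
space $V_M$, and submatrices $M_{I\times J}$. The corank of a square
matrix is the dimension of its kernel, and the empty matrix counts as
invertible. The restriction of a vector $v$ to the coordinates in $I$ is
$v_I=\pi_I(v)$. For any set $U\subseteq\R^N$, the subspace of vectors
orthogonal to all of $U$ is $U^\perp$. Unless we say otherwise, constants
depend only on $\beta$.

\subsection{Organization}

The tools are in Section~\ref{sec:prelim}. In
Section~\ref{sec:reduction} we state the bound for structured solution
sets and derive a recursion in $k$ from it. That bound is proved in
Section~\ref{sec:structured}. Section~\ref{sec:completion} supplies the
case $k=1$ and solves the recursion.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic tools}

The one result that we quote is the Hanson--Wright inequality, in the
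form given by Rudelson and Vershynin in~\cite[Theorem~1.1]{RV}. We need
it only for an orthogonal projection of rank $r$, which has operator norm
at most $1$ and Hilbert--Schmidt norm $\sqrt r$.

\begin{lemma}[Hanson--Wright inequality]\label{lem:hw}
There is an absolute constant $c_0>0$ with the following property.
Let $\zeta\in[-2,2]^N$ have independent centered coordinates of variance
$\sigma^2$, and let $P$ be an orthogonal projection of rank $r$ in
$\R^N$. Then
\[
 \Prob\bigl[\,\bigl|\|P\zeta\|_2^2-\sigma^2r\bigr|\ge sr\bigr]
 \le2e^{-c_0s^2r},\qquad 0<s\le1.
\]
\end{lemma}

The next three lemmas are known, and we include their short proofs.
The first is due to Odlyzko in~\cite{Odlyzko}.

\begin{lemma}[Odlyzko bound]\label{lem:odlyzko}
If $X\in\R^N$ has independent coordinates with atoms at most $\lambda$,
then $\Prob[X\in V]\le\lambda^{N-\dim V}$ for every affine subspace $V$.
\end{lemma}

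\begin{proof}
Some $\dim V$ coordinates determine a point of $V$. Condition on them.
\end{proof}

The second is a Bernoulli decomposition in the sense of Aizenman,
Germinet, Klein, and Warzel in~\cite{AGKW}. We
follow~\cite[Lemma~2.6]{Polavarapu}.

\begin{lemma}[Bernoulli decomposition]\label{lem:mixture}
A law on $\R$ with atoms at most $\lambda<1$ is a mixture of laws
supported on two distinct points, each of mass at most $(1+\lambda)/2$.
\end{lemma}

\begin{proof}
Let $x_0$ be the least number such that $(-\infty,x_0]$ has mass
$p\ge(1-\lambda)/2$. Then $p\le(1-\lambda)/2+\lambda=(1+\lambda)/2$.
Draw one point from the law conditioned on $(-\infty,x_0]$ and one from
the law conditioned on $(x_0,\infty)$, and give them masses $p$ and $1-p$.
\end{proof}

The third is a variant of~\cite[Lemma~2.3]{LYY}, which is taken there
from Kodiyalam, Lam, and Swan in~\cite{KLS}.

\begin{lemma}[Principal submatrices]\label{lem:principal}
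Let $M$ be a real symmetric $N\times N$ matrix.
\begin{enumerate}
\item[(a)] If the columns indexed by $K$ span $V_M$, then
$\rank(M_{K\times K})=\rank(M)$.
\item[(b)] For every subspace $T\subseteq\R^N$ there is $K\subseteq[N]$
with $|K|\le2\dim T$ such that $M_{K\times K}$ is invertible and $\pi_K$
is injective on $MT$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Deleting the columns outside $K$ preserves the rank. By symmetry,
every row is a combination of the rows indexed by $K$, so the other rows
can then be deleted too.

(b) Choose $I$ so that $\pi_I\colon MT\to\R^I$ is an isomorphism. Then
$|I|\le\dim T$ and the rows indexed by $I$ are independent, so
$M_{I\times J}$ is invertible for some $J$. In the symmetric matrix
$M'=M_{(I\cup J)\times(I\cup J)}$, the rows indexed by $I$ are
independent, and hence so are the columns. Extend $I$ to the index set
$K$ of a column basis of $M'$, and apply (a) to $M'$.
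\end{proof}

\subsection{A comparison for linear equations}

Fix $\beta\in[1/2,1)$ and put $\delta=\beta(1-\beta)/3$. Call a random
variable \emph{two-point} if it has the form $X=a+b\xi$, where $a$ and
$b\ne0$ are constants and $\xi$ is Bernoulli$(p)$ with
$1-\beta\le p\le\beta$. We call $b$ its \emph{gap}. Its
\emph{lazy version} is $X^*=b\eta$, where
\[
 \Prob[\eta=0]=1-\delta,\qquad \Prob[\eta=1]=\Prob[\eta=-1]=\delta/2.
\]
The atoms of $X^*$ are at most $1-\delta$. If $X$ is a vector or matrix
with independent two-point entries, then $X^*$ consists of independent
lazy versions of these entries.

For large rank, the following inequality is essentially
\cite[Proposition~2.1]{HKSS}, as extended
in~\cite[Proposition~3.1]{Polavarapu}. It is proved there by applying
compressions and the Brunn--Minkowski inequality to Fourier level sets.
We instead compare the atoms of a sum with those of one summand, in the
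spirit of Kesten in~\cite{Kesten}. We have not seen this proof elsewhere.

\begin{lemma}[Comparison with a gain]\label{lem:comparison}
There is $\gamma\in(0,1)$, depending only on $\beta$, with the following
property. If $X\in\R^N$ has independent two-point coordinates, then for
every linear map $L$ on $\R^N$ and every $y$,
\[
 \Prob[LX=y]\le8\gamma^{\rank(L)}\,\Prob[LX^*=0].
\]
\end{lemma}

\begin{proof}
Absorb the shifts into $y$ and the gaps into $L$. This does not change
$r=\rank(L)$, so we may assume that the coordinates of $X$ are Bernoulli
variables. We may also replace $L$ by the orthogonal projection $P$ with
the same kernel, since the two maps have the same fibers. Let
$S_1,S_2,S_3$ be independent copies of $PX^*$.

A finitely supported random vector $Y\in\R^N$ with characteristic
function $\phi_Y$ satisfies
\[
 \Prob[Y=y]=\lim_{t\to\infty}\frac1{(2t)^N}\int_{[-t,t]^N}
 e^{-i\langle\theta,y\rangle}\phi_Y(\theta)\,d\theta.
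\]
Hence $|\phi_Y|\le\phi_{Y'}$ implies $\Prob[Y=y]\le\Prob[Y'=0]$.
The characteristic function of $\eta$ is
$\psi(t)=1-\delta(1-\cos t)\ge0$, and for $1-\beta\le p\le\beta$,
\[
 |1-p+pe^{it}|=\sqrt{1-2p(1-p)(1-\cos t)}
 \le1-3\delta(1-\cos t)\le\psi(t)^3.
\]
Multiplying over the coordinates, we obtain
\[
 \Prob[PX=y]\le\Prob[S_1+S_2+S_3=0],
 \qquad \max_z\Prob[S_3=z]=\Prob[S_3=0].
\]
By the symmetry between $S_1$ and $S_3$, and then by conditioning on
$S_1,S_2$,
\begin{align*}
 \Prob[S_1+S_2+S_3=0]
 &\le2\,\Prob\bigl[S_1+S_2+S_3=0,\ \|S_3\|_2\le\|S_1\|_2\bigr]\\
 &\le2\,\Prob\bigl[\|S_1+S_2\|_2\le\|S_1\|_2\bigr]\,\Prob[S_3=0].
\end{align*}
The means of $\|S_1+S_2\|_2^2$ and $\|S_1\|_2^2$ are $2\delta r$ and
$\delta r$. If $\|S_1+S_2\|_2\le\|S_1\|_2$, one of these two variables
deviates from its mean by at least $\delta r/2$. By Lemma~\ref{lem:hw},
this has probability at most $4\gamma^r$, where
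$\gamma=e^{-c_0\delta^2/4}$.
\end{proof}

\subsection{A moment bound for independent entries}

The next lemma does not assert that singularity is unlikely, so its proof
can afford losses of the form $C^m$. The proof is the argument
of~\cite{KKS,TaoVu}, in the crude form used
in~\cite[Claims~2.2--2.3]{HKSS}.

\begin{lemma}[Corank moment bound]\label{lem:moment}
For each $\lambda\in(0,1)$ there are $c_1,C_1>0$ with the following
property. If $Z$ is an $m\times m$ matrix with independent entries whose
atoms are at most $\lambda$, then
\[
 \E\,q^{\corank(Z)}\le2q^{C_1},\qquad 1\le q\le e^{c_1m}.
\]
\end{lemma}

\begin{proof}
In this proof only, take $\beta=(1+\lambda)/2$, with the corresponding
$\delta$ and $\gamma$. By Lemma~\ref{lem:mixture} we may assume that the
entries are two-point. Fix $h\in[m]$, and put $\tau=(1-\delta)^{m/2}$.
For a subspace $V\subseteq\R^m$ of codimension $h$, let
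$\rho(V)=\max_j\Prob[Z_j^*\in V]$. Lemma~\ref{lem:comparison} gives
\begin{equation}\label{eq:column}
 \Prob[Z_i\in V]\le8\gamma^h\rho(V),\qquad i\in[m].
\end{equation}
If $\corank(Z)=h$, some $m-h$ columns span $V_Z$ and the other $h$ lie in
their span. Conditioning on the former and using~\eqref{eq:column}, we get
\begin{equation}\label{eq:small}
 \Prob[\corank(Z)=h,\ \rho(V_Z)\le2\tau]
 \le2^m(16\tau)^h\le32^m(1-\delta)^{mh/2}.
\end{equation}

Let $t=\lceil m/2\rceil$. For each $j$, let $W_j$ be the span of $t$
independent copies of $Z_j^*$, independent of $Z$. Fix $V$ of codimension
$h$ with $\rho=\rho(V)>2\tau$, and an index $j$ attaining this maximum.
Expose the $t$ copies in turn. By Lemma~\ref{lem:odlyzko}, each lies in
$V$ and outside the span of its predecessors with conditional probability
at least $\rho-\tau\ge\rho/2$. So $W_j$ is a $t$-dimensional subspace of
$V$ with probability at least $(\rho/2)^t$. If also $V_Z=V$, then $W_j$
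and some $m-t$ columns of $Z$ span $V$, and the other $t$ columns lie in
$V$. By independence and~\eqref{eq:column},
\[
 (\rho/2)^t\,\Prob[V_Z=V]
 \le(8\gamma^h\rho)^t\sum_{|K|=m-t}
 \Prob\bigl[W_j+\Span(Z_i:i\in K)=V\bigr].
\]
Cancel $\rho^t$ and sum over $V$. For each of the at most $m2^m$ pairs
$(j,K)$, the events on the right are disjoint for distinct $V$. Therefore
\begin{equation}\label{eq:large}
 \Prob[\corank(Z)=h,\ \rho(V_Z)>2\tau]\le m\,32^m\gamma^{mh/2}.
\end{equation}

Define $c_1$ by $e^{-4c_1}=\max\{1-\delta,\gamma\}$, and let
$C_1=\log(128)/c_1$. Adding~\eqref{eq:small} and~\eqref{eq:large} gives
$\Prob[\corank(Z)=h]\le64^me^{-2c_1mh}$. Thus each $h\ge C_1$
contributes at most $2^{-m}$ to the expectation, which is therefore at
most $q^{C_1}+m2^{-m}\le2q^{C_1}$.
\end{proof}

\section{Reduction to structured solution sets}\label{sec:reduction}

From now on $\beta\in[1/2,1)$ is fixed. A \emph{two-point symmetric
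matrix} is a symmetric matrix with a deterministic diagonal and
independent two-point entries above it. Let $f(n,k)$ be the supremum of
$\Prob[\corank(A)\ge k]$ over all such matrices $A$ of size $n$.
We return to general entries in Section~\ref{sec:end}.

If $A$ is singular, one of its columns is a combination of the others.
For each of the $n$ possible indices, move that row and column to the
last position and write
\[
 A=\begin{pmatrix}B&x\\x^T&a\end{pmatrix},\qquad N=n-1.
\]
Here $B$ is a two-point symmetric matrix of size $N$, the vector $x$ has
independent two-point coordinates and is independent of $B$, and $a$ is a
constant. When the last column is a combination of the others,
Lemma~\ref{lem:principal}(a) gives
\begin{equation}\label{eq:deletion}
 \corank(B)=\corank(A)-1,\qquad x\in V_B=(\ker B)^\perp.
\end{equation}

Let $b_1,\ldots,b_N$ be the gaps of the coordinates of $x$, and let
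$d\in[N]$. The set of \emph{short relations} is
\[
 \Pi=\bigl\{(s_1b_1,\ldots,s_Nb_N):
 s\in\{-1,0,1\}^N\text{ has at most $d$ nonzero coordinates}\bigr\}.
\]
It is deterministic, it contains $0$, and $|\Pi|\le3^d\binom Nd$.
For a nonempty set $U\subseteq\R^N$, let
\[
 T(U)=(\Pi\cap U^\perp)^\perp\supseteq U
\]
be the space of vectors satisfying all the short relations that hold on
$U$. Call $U$ \emph{structured} if $\dim T(U)<d$.

\begin{lemma}[Unstructured sets]\label{lem:unstructured}
Suppose that $U$ is not structured. For every $J\subseteq[N]$, every
value of $x_J$, and every function $g\colon U\to\R$,
\[
 \Prob\bigl[\langle x,v\rangle=g(v)\text{ for all }v\in U\bigm|x_J\bigr]
 \le\beta^{d-|J|}.
\]
\end{lemma}

\begin{proof}
Since $\dim T(U)\ge d$, there is a set $I$ of size $d$ with
$\pi_I(T(U))=\R^I$. Suppose that two values of $x$ satisfy the equations
and agree outside $I$. Their difference belongs to $\Pi\cap U^\perp$, so
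it is orthogonal to $T(U)$. Being supported on $I$, it is zero. Thus,
given all the other coordinates, at most one value of $x_{I\setminus J}$
satisfies the equations.
\end{proof}

Structured sets are handled by the following proposition, whose proof
occupies Section~\ref{sec:structured}.

\begin{proposition}[Structured solution bound]\label{prop:structured}
There are $\varepsilon,c_2,N_2>0$, depending only on $\beta$, such that
for $N\ge N_2$ we have $d:=2\lceil\varepsilon N\rceil\le N$ and the
following holds, whatever the gaps $b_1,\ldots,b_N$. Let $B$ be a
two-point symmetric matrix of size $N$.
\begin{enumerate}
\item[(a)] For every integer $\ell\ge1$,
\[
 \Prob[\corank(B)\ge\ell,\ \ker B\text{ is structured}]\le e^{-c_2N\ell}.
\]
\item[(b)] For every fixed $w\in\R^N\setminus\{0\}$,
\[
 \Prob[\det(B)\ne0,\ \{B^{-1}w\}\text{ is structured}]\le e^{-c_2N}.
\]
\end{enumerate}
\end{proposition}

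Use this value of $d$. If $\ker B$ is not structured, we condition on $B$
and apply Lemma~\ref{lem:unstructured} with $J=\varnothing$. Together
with part~(a), this shows that for $N\ge N_2$ and $\ell\ge1$,
\begin{equation}\label{eq:step}
 \Prob[\corank(B)\ge\ell,\ x\in V_B]
 \le\beta^df(N,\ell)+e^{-c_2N\ell}.
\end{equation}

\begin{proposition}[Corank at least two]\label{prop:recursion}
There are $c_3,n_3>0$ such that for $n\ge n_3$ and $2\le k\le n$,
\[
 f(n,k)\le\tfrac12e^{-2c_3n}f(n-1,k-1)+e^{-c_3nk}.
\]
\end{proposition}

\begin{proof}
By~\eqref{eq:deletion}, \eqref{eq:step}, and a union bound over the
deleted index,
\[
 f(n,k)\le n\beta^{2\varepsilon(n-1)}f(n-1,k-1)+ne^{-c_2(n-1)(k-1)}.
\]
Since $(n-1)(k-1)\ge nk/4$, the claim holds for large $n$ with
$c_3=\min\{\varepsilon\log(1/\beta)/2,\,c_2/8\}$.
\end{proof}

\section{Bounds for structured solution sets}\label{sec:structured}

In this section $B$ is a two-point symmetric matrix of size $N$, the
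vector $w\in\R^N$ is fixed and may be zero, and
\[
 U_B=\{v\in\R^N:Bv=w\}.
\]
We write $c_1,C_1$ for the constants of Lemma~\ref{lem:moment} with
$\lambda=1-\delta$.

\subsection{A conditional bound for flats}

Fix $K\subseteq[N]$, and put $R=[N]\setminus K$ and
$m=\lfloor|R|/2\rfloor$. Condition on a value of the rows of $B$ indexed
by $K$ for which $B_{K\times K}$ is invertible. This fixes the affine
space
\[
 S=\{v\in\R^N:(Bv)_K=w_K\}.
\]
Its equations determine $v_K$ from $v_R$, so $\pi_R\colon S\to\R^R$ is a
bijection. A \emph{flat} is a nonempty set of the form
$S\cap\Sigma^\perp$ with $\Sigma\subseteq\Pi$. Let $\mathcal U_\ell$ be
the finite family of flats $U$ with $\dim\Span(\pi_R(U))\ge\ell$.

\begin{lemma}[Conditional bound for flats]\label{lem:flats}
Suppose that $m,\ell\ge1$ and $|\Pi|^2\le e^{c_1m}$. Under the above
conditioning,
\[
 \Prob[U_B\in\mathcal U_\ell]\le16\,|\Pi|^{2C_1+1}\gamma^{m\ell/2}.
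\]
\end{lemma}

\begin{proof}
Split $R=R_1\sqcup R_2$ with $|R_1|=m$, and let $D=B_{R_1\times R_2}$.
Condition also on all entries outside $D$ and its transpose. The entries
of $D$ are still independent and two-point. Let $Z=D^*$, and define
\[
 S_Z=\{v\in S:Zv_{R_2}=0,\ Z^Tv_{R_1}=0\}.
\]

Fix $U\in\mathcal U_\ell$, and choose vectors in $U$ whose restrictions
to $R$ form a basis of $\Span(\pi_R(U))$. Let $Q_1$ and $Q_2$ be the
matrices whose columns are their restrictions to $R_1$ and $R_2$.
If $U_B=U$, the chosen vectors satisfy $Bv=w$, and this prescribes the
value of
\[
 L(D)=(DQ_2,\,D^TQ_1).
\]
As linear maps of $D$, the two components of $L$ have ranks
$|R_1|\rank(Q_2)$ and $|R_2|\rank(Q_1)$. Since
$\rank(Q_1)+\rank(Q_2)\ge\ell$, it follows that $\rank(L)\ge m\ell/2$.
Moreover, $L(Z)=0$ if and only if $U\subseteq S_Z$.
Lemma~\ref{lem:comparison} now gives
\begin{equation}\label{eq:one-flat}
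 \Prob[U_B=U]\le8\gamma^{m\ell/2}\,\Prob[U\subseteq S_Z].
\end{equation}

Next fix $Z$, and let $h$ be the corank of the square matrix formed by
its first $m$ columns. Because $\pi_R\colon S\to\R^R$ is a bijection,
$S_Z$ is an affine space of dimension
\[
 |R|-2\rank(Z)\le2h+1.
\]
A flat $S\cap\Sigma^\perp$ contained in $S_Z$ equals
$S_Z\cap\Sigma^\perp$. Impose the relations in $\Sigma$ on $S_Z$ one at a
time. Each is either redundant or lowers the dimension by one, so at most
$2h+1$ of them are needed. As $0\in\Pi$, the space $S_Z$ contains at most
$|\Pi|^{2h+1}$ flats. Summing~\eqref{eq:one-flat} over $U$ and applying
Lemma~\ref{lem:moment} with $q=|\Pi|^2$, we conclude that
\[
 \Prob[U_B\in\mathcal U_\ell]
 \le8\gamma^{m\ell/2}\,\E\,|\Pi|^{2h+1}
 \le16\,|\Pi|^{2C_1+1}\gamma^{m\ell/2}.\qedhere
\]
\end{proof}

\subsection{Proof of the structured solution bound}

\begin{proof}[Proof of Proposition~\ref{prop:structured}]
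Let
\[
 \kappa=\min\left\{\frac{c_1}6,\
 \frac{\log(1/\gamma)}{12(2C_1+2)},\ \frac{\log(1/\beta)}4\right\}.
\]
Since $\sum_{s\le2d}\binom Ns\le(eN/(2d))^{2d}$, we can choose
$\varepsilon>0$ so small that, for all large $N$,
\[
 2d\le N/4,\qquad |\Pi|\le e^{\kappa N},\qquad
 \sum_{s\le2d}\binom Ns\le e^{\kappa N}.
\]
For $|K|\le2d$ and $N\ge12$ we then have $m\ge N/3$ and
$|\Pi|^2\le e^{c_1m}$, so Lemma~\ref{lem:flats} applies.

Put $w=0$ in part~(a) and $\ell=1$ in part~(b). On the event to be
bounded, $U_B$ is nonempty and $T=T(U_B)$ has dimension less than $d$.
Lemma~\ref{lem:principal}(b) provides $K$ with $|K|\le2d$ such that
$B_{K\times K}$ is invertible and $\pi_K$ is injective on $BT$.
Since $U_B\subseteq T$, we have $w\in BT$. For $v\in T$, the equation
$(Bv)_K=w_K$ therefore implies $Bv=w$. Thus $U_B=S\cap T$ is a flat for
this choice of $K$. We take a union bound over the at most $e^{\kappa N}$
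possible sets $K$.

In part~(a), $\pi_R$ is injective on $\ker B\subseteq S$, so
$U_B\in\mathcal U_\ell$. By Lemma~\ref{lem:flats}, the probability in
question is at most
\[
 16e^{(2C_1+2)\kappa N}\gamma^{N\ell/6}\le16\gamma^{N\ell/12}.
\]

In part~(b), $U_B\in\mathcal U_1$ unless $v=B^{-1}w$ vanishes on $R$.
We treat this exception as in~\cite[Lemma~5.2]{LYY}. If $v_R=0$, then
$v_K=B_{K\times K}^{-1}w_K$ is nonzero and $B_{R\times K}v_K=w_R$.
Given $B_{K\times K}$, this is one nontrivial linear equation for each of
the independent rows of $B_{R\times K}$. By Lemma~\ref{lem:odlyzko}, it
has probability at most $\beta^{|R|}\le\beta^{3N/4}$. So the probability
in part~(b) is at most
\[
 16\gamma^{N/12}+e^{\kappa N}\beta^{3N/4}
 \le16\gamma^{N/12}+\beta^{N/2}.
\]
Both parts follow on taking $c_2$ small and $N_2$ large.
\end{proof}

\section{Corank one and completion of the proof}\label{sec:completion}

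\subsection{Corank one}

It remains to start the recursion. The new case is that of an invertible
block $B$. We need only one of the two Cauchy--Schwarz steps in the
decoupling inequality of~\cite[Lemma~4.7]{CTV}.

\begin{lemma}[Singularity]\label{lem:singular}
There are $c_4,n_4>0$ such that $f(n,1)\le e^{-c_4n}$ for $n\ge n_4$.
\end{lemma}

\begin{proof}
Use the notation of Section~\ref{sec:reduction} with $N\ge N_2$, and
consider the event that the last column of $A$ is a combination of the
others. By~\eqref{eq:step}, the part of this event on which $B$ is
singular has probability at most $\beta^d+e^{-c_2N}$. The rest is
contained in
\[
 E=\{\det(B)\ne0,\ x^TB^{-1}x=a\}.
\]
Let $J=[d/2]$, obtain $x'$ from $x$ by resampling the coordinates in $J$
independently, and put $w=x-x'$. Given $B$ and $x_{[N]\setminus J}$, the
vectors $x$ and $x'$ are independent with the same law. By the
Cauchy--Schwarz inequality and the symmetry of $B^{-1}$,
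\begin{align*}
 \Prob[E]^2
 &\le\Prob\bigl[\det(B)\ne0,\ x^TB^{-1}x=(x')^TB^{-1}x'\bigr]\\
 &=\Prob\bigl[\det(B)\ne0,\
   2\langle x,B^{-1}w\rangle=\langle w,B^{-1}w\rangle\bigr].
\end{align*}
We have $\Prob[w=0]\le\beta^{d/2}$. Condition on values of $x_J,x'_J$
with $w\ne0$. This fixes $w$ and does not affect $B$ or
$x_{[N]\setminus J}$. By Proposition~\ref{prop:structured}(b), the case
in which $\{B^{-1}w\}$ is structured contributes at most $e^{-c_2N}$.
For every other invertible value of $B$, Lemma~\ref{lem:unstructured}
shows that the last equation holds with probability at most
$\beta^{d/2}$. Summing over the deleted index gives
\[
 f(n,1)\le n\Bigl(\beta^d+e^{-c_2N}
 +\bigl(2\beta^{d/2}+e^{-c_2N}\bigr)^{1/2}\Bigr).
\]
Since $d\ge2\varepsilon N$ and $N=n-1$, the lemma follows.
\end{proof}

\subsection{Completion of the proof}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
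Apply Lemma~\ref{lem:mixture} independently to the entries above the
diagonal. Condition on the diagonal and on the pairs of points drawn in
that lemma. After we replace $\beta$ by $(1+\beta)/2$, the conditioned
matrix is a two-point symmetric matrix. By averaging, it is enough to find
$c>0$ such that
\[
 f(n,k)\le2e^{-cnk},\qquad 1\le k\le n.
\]

Let $n_0=\max\{n_3,n_4,1\}$ and $c=\min\{c_3,c_4,\log(2)/n_0^2\}$.
We use induction on $n$. For $n\le n_0$, the right-hand side is at least
one. For $n>n_0$, the case $k=1$ is Lemma~\ref{lem:singular}. If $k\ge2$,
Proposition~\ref{prop:recursion} and the induction hypothesis give
\[
 f(n,k)\le e^{-2cn-c(n-1)(k-1)}+e^{-cnk}\le2e^{-cnk},
\]
because $2n+(n-1)(k-1)=nk+(n-k+1)\ge nk$.
\end{proof}

\section*{Statement on the Use of AI}

This note, including its proofs, was written by an AI system.
It has not been refereed.

\end{document}
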